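\documentclass[onecolumn,pra]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\fp}{\mathrm{f.p.}\!\!\int}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\Res}{\mathrm{Res}}
\begin{document}

\title{The Complete Momentum Tail of Efimov States in Mixed-Species Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the large-momentum expansion of the single-particle momentum
distribution of a zero-range Efimov trimer to all orders, for three arbitrary
masses and two or three resonant pairs. Earlier calculations stop at order
$k^{-5}$. We show that the expansion converges and find its exact threshold of
convergence. For a particle that is resonant with both partners, the threshold
is the sum of the binding momenta of those partners. The even powers of $1/k$
sum to squared Lorentzians fixed by the two-body contacts. The non-oscillatory
odd powers sum to a closed expression, which never vanishes identically. It
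starts at $k^{-5}$ or, for exceptional sets of three different masses, at
$k^{-7}$. The only other case is three equal masses with all pairs resonant,
where it starts at $k^{-9}$. We also reduce the distribution at every momentum
to elementary functions and a single quadrature. The results are applied to
Lithium bound to two Caesium or two Rubidium atoms.
\end{abstract}

\maketitle

\section{Introduction}
When the range of a force is negligible, the probability of finding a particle
with a large momentum $k$ falls off as $k^{-4}$. The coefficient is the two-body
contact of Tan \cite{tan}. Three particles with resonant interactions can also
form the geometric series of bound states predicted by Efimov \cite{efimov},
which has been observed in mixtures of Lithium and Caesium \cite{lics}. These
states leave their own mark on the momentum tail.

Castin and Werner \cite{castin} found that for three identical bosons the next
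term is $k^{-5}$ times a log-periodic function of zero mean. Braaten, Kang and
Platter \cite{bkp} related it to a three-body contact. Yamashita {\it et al.}
\cite{yamashita} considered two bosons $A$ and a third particle $B$, and showed
that the distribution of $B$ generally contains a non-oscillatory $k^{-5}$ term
as well. They reported that it vanishes at the mass ratios
${\cal A}=m_B/m_A=0.2$, $1$ and $1.57$. Rosa {\it et al.} \cite{rosa} extended
the calculation to noninteger dimensions, and found numerically that the term is
nonzero whenever ${\cal A}\ne1$. Later work follows it down to and below the
dimension at which the Efimov effect disappears \cite{critical}.

All of these analyses end at the first subleading order. They leave open what the
higher orders are, whether the cancellation for equal masses continues, and above
which momentum the expansion represents the distribution. The main obstacle was
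pointed out in Ref.~\cite{castin}. Three of the four contributions to the
distribution follow from contour integration, but no explicit form was found for
the interference of the two remaining Faddeev components.

Here we expand this interference term to all orders, prove that the expansion
converges, and sum its non-oscillatory part. This answers the three questions in
three dimensions, for any masses and for each particle of the trimer.

Section~\ref{formal} fixes the notation and Sec.~\ref{spec} recalls the exact
spectator functions. Section~\ref{density} gives the complete expansion and
determines when its non-oscillatory terms cancel. Examples follow in
Sec.~\ref{examples} and conclusions in Sec.~\ref{conc}. The derivations are
collected in Appendix~\ref{app}.

\section{Formalism}\label{formal}
The particles have masses $m_i$, with sum $M$, and are distinguishable or
identical bosons. Each pair either has a zero-range interaction of infinite
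scattering length or does not interact. At least two pairs are resonant. The
trimer is at rest, with zero angular momentum and energy $-E_3$. With $\hbar=1$,
we define the binding momentum $\kappa_i$ and the scaled momentum $\vec q_i$ of
particle $i$ by
\begin{equation}
\kappa_i^2=2E_3\,\frac{m_i(M-m_i)}{M},\qquad
\vec q_i=\vec k_i/\kappa_i,\qquad q_i=\sinh\beta_i .
\end{equation}
The masses enter through three acute angles that add up to $\pi$,
\begin{equation}
\tan\theta_i=m_i\sqrt{\frac{M}{m_1m_2m_3}},\qquad
\phi_i=\frac\pi2-\theta_i,\qquad\sigma_i=\sin\theta_i,\qquad\gamma_i=\cos\theta_i .
\end{equation}
They satisfy $\kappa_1:\kappa_2:\kappa_3=\sigma_1:\sigma_2:\sigma_3$ and
\begin{equation}
w_i\equiv1-\frac{m_i}{M}=\frac{\sin2\theta_i}{2\sigma_1\sigma_2\sigma_3},
\qquad\sum_iw_i=2 .
\end{equation}
In terms of the scaled relative momentum $\vec p$ of the pair (23), we have
$\vec q_2=-\gamma_3\vec q_1+\sigma_3\vec p$ and
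$\vec q_3=-\gamma_2\vec q_1-\sigma_2\vec p$, so that
$\sum_i\sigma_i\vec q_i=0$. The kinetic energy in units of $E_3$ is
\begin{equation}\label{kin}
P^2=p^2+q_1^2=\sum_iw_iq_i^2
=\frac{q_2^2+q_3^2+2\gamma_1\vec q_2\cdot\vec q_3}{\sigma_1^2}.
\end{equation}
The last form and the measure $d^3q_1d^3p=d^3q_2d^3q_3/\sigma_1^3$ are invariant
under relabelling of the particles.

We observe particle 1 and write $q=q_1$, $\beta=\beta_1$ and
$Q=\cosh\beta=\sqrt{1+q^2}$. The index $j$ takes the values 2 and 3, and $l$
always denotes the other one of these two values. The wave function has the form
\begin{equation}\label{psi}
\Psi=\frac{c_1f(q_1)+c_2f(q_2)+c_3f(q_3)}{D},\qquad D=1+P^2 ,
\end{equation}
where $c_if$ is the spectator function of particle $i$. The momentum
distribution, normalized to $\int d^3k\,n(k)=1$, is
\begin{equation}\label{ndef}
n(k)=\frac{X(k/\kappa_1)}{\kappa_1^3\,{\cal N}},\qquad
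X(q)=\int d^3p\,\Psi^2,\qquad{\cal N}=\int d^3q\,X(q).
\end{equation}

\section{Exact formulas for the spectator functions}\label{spec}
At unitarity the spectator function is known for every state of the Efimov series
\cite{minlos,castin,rosa},
\begin{equation}\label{f}
f(q)=\frac{\sin s\beta}{\sinh\beta\cosh\beta}.
\end{equation}
We verify this briefly, because the same identities are needed later. The energy
denominator for collinear momenta factorizes,
\begin{equation}\label{fact}
\sigma^2+\sinh^2\beta+\sinh^2b\pm2\gamma\sinh\beta\sinh b
=[\cosh(\beta+b)\mp\gamma][\cosh(\beta-b)\pm\gamma].
\end{equation}
Let $L_i(u)=\ln[(\cosh u+\gamma_i)/(\cosh u-\gamma_i)]$ and
$\Gamma=\cosh(\pi s/2)$. The angular integration and Eq.~\eqref{Lrule} give
\begin{equation}
\int d^3p\,\frac{f(q_j)}{D}
=\frac{\pi}{\sigma_l\gamma_lq}\int_{-\infty}^\infty db\,\sin(sb)L_l(\beta-b)
=2\pi^2\lambda_l\frac{\sin s\beta}{q},
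\end{equation}
where
\begin{equation}\label{lam}
\lambda_i=\lambda(\phi_i),\qquad
\lambda(\phi)=\frac{2\sinh s\phi}{s\,\Gamma\sin2\phi}.
\end{equation}
The pair (23) is resonant if $\int d^3p\,\Psi$ has no finite part once its linear
divergence is removed. The finite part of $\int d^3p/D$ is $-2\pi^2Q$. The
conditions on the three pairs are therefore
\begin{equation}\label{stm}
c_1=\lambda_3c_2+\lambda_2c_3\qquad\text{and cyclic permutations}.
\end{equation}
For a non-interacting pair, the equation of its spectator is replaced by $c_i=0$.
The solvability condition of this system is Efimov's equation for $s>0$. Its
matrix has non-negative entries and a single positive eigenvalue, so the
amplitudes of the resonant pairs can be taken positive.

For $q>1$ we have $f=(f_+-f_-)/2i$, with $f_-=f_+^*$ and
\begin{equation}\label{fexp}
f_+(q)=\frac{e^{is\beta}}{qQ}=\frac{(2q)^{is}}{q^2}\sum_{n=0}^\infty\frac{d_n}{q^{2n}},
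\qquad d_n=\Big(-\frac14\Big)^n\binom{2n-is}{n}.
\end{equation}
The asymptotic phase is $s\ln(2k_i/\kappa_i)$. Spectators of different mass thus
have their nodes at different physical momenta.

\section{Momentum density to all orders}\label{density}
Squaring Eq.~\eqref{psi} gives
\begin{equation}
X=c_1^2X_{11}+\sum_j\left(2c_1c_jX_{1j}+c_j^2X_{jj}\right)+2c_2c_3X_{23},
\qquad X_{ii'}=\int d^3p\,\frac{f(q_i)f(q_{i'})}{D^2}.
\end{equation}
The first three types of term are elementary, as Ref.~\cite{castin} observed for
equal masses. With $S(x)=1/(\sinh x\cosh^2x)$, we find for all $q>0$
(Appendix~\ref{elem})
\begin{align}
X_{11}={}&\frac{\pi^2\sin^2s\beta}{q^2Q^3},\label{X11}\\
X_{1j}={}&\frac{\pi^2\sin s\beta}{\Gamma\,qQ\,(q^2+\gamma_l^2)}
\left[\cosh s\phi_l\,\frac{\sin s\beta}{q}
-\tan\theta_l\sinh s\phi_l\,\frac{\cos s\beta}{Q}\right],\label{X1j}\\
X_{jj}={}&\frac{\pi^2\sigma_l(1-\mathrm{sech}\,\pi s)}{(q^2+\gamma_l^2)^2}
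+\frac{\pi^2}{2Q}\left[\frac1{q^2+\sigma_l^2}-\frac1{q^2+\gamma_l^2}
-\frac{2\sigma_l^2}{(q^2+\gamma_l^2)^2}\right]\nonumber\\
&-\frac{\pi^2\,\mathrm{Re}\left\{e^{2is\beta}\left[e^{2s\phi_l}S(\beta+i\theta_l)
+e^{-2s\phi_l}S(\beta-i\theta_l)\right]\right\}}{4\gamma_l\,qQ\cosh\pi s}.\label{Xjj}
\end{align}
The norm is
\begin{equation}\label{norm}
{\cal N}=4\pi^3\left\{c_2c_3\lambda_1\left[1+\frac{\pi s}2\tanh\frac{\pi s}2
-s\phi_1\coth s\phi_1\right]+\text{cyclic}\right\}.
\end{equation}
The interference term $X_{23}$ is present only if particle 1 is resonant with
both of its partners. Equation~\eqref{quad} gives it at every momentum as a single
integral of an elementary function.

\subsection{The convergent expansion}
Our main result is the following. Define
\begin{equation}\label{kc}
k_c=\kappa_1q_c=
\begin{cases}
\kappa_2+\kappa_3&\text{if particle 1 is resonant with both partners},\\
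\kappa_1&\text{if it is resonant with only one}.
\end{cases}
\end{equation}
In the first case $q_c=(\sigma_2+\sigma_3)/\sigma_1>1$. For $q>q_c$ we have,
without remainder,
\begin{gather}
X(q)={\cal E}(q)+N(q)+\mathrm{Re}\left[(2q)^{2is}O(q)\right],\label{main}\\
{\cal E}=\sum_{n=0}^\infty\frac{{\cal E}_n}{q^{4+2n}},\qquad
N=\sum_{n=0}^\infty\frac{N_n}{q^{5+2n}},\qquad
O=\sum_{n=0}^\infty\frac{O_n}{q^{5+2n}}.\nonumber
\end{gather}
The series for ${\cal E}$ and $N$ converge for $q>1$. {\it The series for $O$
converges for $q>q_c$ and diverges for $q<q_c$.} The three parts are as follows.

$\bullet$ {\it Even powers.} These come from $X_{jj}$ alone,
\begin{equation}\label{even}
{\cal E}(q)=\pi^2(1-\mathrm{sech}\,\pi s)\sum_j\frac{c_j^2\sigma_l}{(q^2+\gamma_l^2)^2}.
\end{equation}
In physical units, the pair $(1l)$ contributes
$C_{1l}/(k^2+\gamma_l^2\kappa_1^2)^2$ to $n(k)$. Here
$C_{1l}=\pi^2(1-\mathrm{sech}\,\pi s)c_j^2\sigma_l\kappa_1/{\cal N}$ is its
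two-body contact.

$\bullet$ {\it Non-oscillatory odd powers.} With $h_i=\cosh(s\phi_i)/\Gamma$ and
$\xi=m_2m_3/(m_2+m_3)^2$,
\begin{align}
\frac{N(q)}{\pi^2}={}&\frac{c_1^2}{2q^2Q^3}
+\sum_j\frac{c_j^2}{2Q}\left[\frac1{q^2+\sigma_l^2}-\frac1{q^2+\gamma_l^2}
-\frac{2\sigma_l^2}{(q^2+\gamma_l^2)^2}\right]
+\sum_j\frac{c_1c_jh_l-c_2c_3h_1w_l/w_1}{q^2Q\,(q^2+\gamma_l^2)}\nonumber\\
&+\frac{c_2c_3(1+2q^2)}{2\sigma_1\gamma_1w_1\Gamma\,q}\int_{-\phi_1}^{\phi_1}
\frac{\cosh(s\alpha)\,d\alpha}
{\left[q^2Q^2+\xi\,(1-\sin^2\alpha/\gamma_1^2)\right]^{3/2}}.\label{N}
\end{align}
Expanding under the integral gives every $N_n$ in elementary terms.

$\bullet$ {\it Oscillatory odd powers.} Let $a_j=1+n_j-is/2$. Then
\begin{equation}\label{O}
O(q)=\Big(\frac{q+Q}{2q}\Big)^{2is}Z(q)
-c_2c_3\sum_{n_1,n_2,n_3\ge0}\frac{(-1)^{n_1}(n_1+1)\,d_{n_2}d_{n_3}}
{q^{5+2(n_1+n_2+n_3)}}\,J(2+n_1,a_2,a_3),
\end{equation}
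where terms with the same power of $q$ are grouped together, and
\begin{align}
-\frac{Z(q)}{\pi^2}={}&\frac{c_1^2}{2q^2Q^3}
+\sum_j\frac{c_1c_j\left[Q\cosh s\phi_l-iq\tan\theta_l\sinh s\phi_l\right]}
{\Gamma\,q^2Q^2(q^2+\gamma_l^2)}\nonumber\\
&+\sum_j\frac{c_j^2\left[e^{2s\phi_l}S(\beta+i\theta_l)
+e^{-2s\phi_l}S(\beta-i\theta_l)\right]}{4\gamma_l\,qQ\cosh\pi s}.
\end{align}
The constants
\begin{equation}\label{J}
J(a_1,a_2,a_3)=\int d^3p\;P^{-2a_1}q_2^{-2a_2}q_3^{-2a_3}\Big|_{q_1=1}
\end{equation}
are defined by analytic continuation in $a_2$ and $a_3$. Equation~\eqref{Jy}
gives the continuation explicitly.

The contributions of $X_{11}$, $X_{1j}$ and $X_{jj}$ to these formulas can be read
off from Eqs.~\eqref{X11}--\eqref{Xjj}. Their singularities lie at
$q^2=0$, $-\gamma_l^2$, $-\sigma_l^2$ and $-1$, so their series converge for $q>1$.
The same holds for the integral in Eq.~\eqref{N}. Indeed, $\xi\le1/4$ places the
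zeros of its denominator in $-1\le q^2\le0$. If $c_2c_3=0$, then $c_1\neq0$, and
the uncancelled $Q^{-3}$ singularity of $Z$ gives $q_c=1$. What remains is
$X_{23}$. Its expansion is established in Appendix~\ref{conv}, its threshold in
Appendix~\ref{sharp}, and its contribution to $N$ in Appendix~\ref{nonosc}.

\subsection{Analysis of the non-oscillatory terms}
The four terms of Eq.~\eqref{N} contribute to $(N_0,N_1)/\pi^2$ the amounts
\begin{gather*}
c_1^2\left(\tfrac12,\,-\tfrac34\right),\qquad
\sum_jc_j^2\left(2\gamma_l^2-\tfrac32,\ \tfrac54-2\gamma_l^4\right),\\
\sum_j\Big(c_1c_jh_l-c_2c_3h_1\frac{w_l}{w_1}\Big)\left(1,\,-\gamma_l^2-\tfrac12\right),
\qquad\frac{2c_2c_3\lambda_1}{w_1}\,(1,-1).
\end{gather*}
Equation~\eqref{stm} gives $c_1^2=\sum_jc_1c_j\lambda_l$ and
$c_j^2=c_1c_j\lambda_l+c_2c_3\lambda_1$, and these also hold when one amplitude
vanishes. Differentiating Eq.~\eqref{lam} with respect to $\phi$ gives
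$h_i+\lambda_i\cos2\theta_i=\sigma_i\gamma_i\lambda_i'$. Finally,
$\sum_i\theta_i=\pi$ implies
\begin{equation}
1-\frac2{w_1}-\sum_l\cos2\theta_l=\cos2\theta_1\sum_l\frac{w_l}{w_1},\qquad
1-\sum_l\cos^22\theta_l=\cos2\theta_1\sum_l\frac{w_l}{w_1}\cos2\theta_l .
\end{equation}
Collecting terms, we find that the same two numbers control both orders,
\begin{equation}\label{N01}
N_0=\pi^2(B_2+B_3),\qquad N_1=-\pi^2\sum_l\left(\gamma_l^2+\tfrac12\right)B_l,\qquad
B_l=\sigma_l\gamma_lc_j\left(c_1\lambda_l'-c_l\lambda_1'\right).
\end{equation}
The Taylor series of $\lambda(\phi)$ is even and has positive coefficients. Hence
$\lambda$ and $\lambda'$ are positive and increasing on $0<\phi<\pi/2$. There are
three cases.

$\bullet$ {\it Two resonant pairs.} If $c_1=0$, both $B_l$ are negative. If
$c_3=0$, then $B_2=0$ and $B_3>0$, and similarly for $c_2=0$. Thus $N_0$ never
vanishes.

$\bullet$ {\it Three resonant pairs, masses not all equal.} Subtracting two of
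Eqs.~\eqref{stm} gives $(1+\lambda_j)(c_1-c_l)=(\lambda_l-\lambda_1)c_j$. If
$m_1>m_l$, then $\phi_l>\phi_1$, so $c_1>c_l$ and $\lambda_l'>\lambda_1'$. The
reverse inequalities hold if $m_1<m_l$. Therefore $B_l$ has the sign of $m_1-m_l$.
It follows that $N_0>0$ for a heaviest particle and $N_0<0$ for a lightest one. A
zero requires $m_1$ to lie strictly between $m_2$ and $m_3$, and by continuity one
exists for any $m_2\ne m_3$. At such a zero,
$N_1=-\pi^2(\gamma_2^2-\gamma_3^2)B_2\neq0$.

$\bullet$ {\it Three resonant pairs, equal masses.} Now $B_2=B_3=0$, so the
$k^{-7}$ term cancels along with the $k^{-5}$ term. Set $c_i=1$, and note that
$\lambda_i=1/2$. The third term of Eq.~\eqref{N} vanishes identically. The other
three contribute to $(N_0,N_1,N_2)/\pi^2$ the amounts
$(\frac12,-\frac34,\frac{15}{16})$, $(-2,\frac94,-\frac{33}{16})$ and
$(\frac32,-\frac32,\frac98+I_2)$, where
\begin{equation}\label{N2}
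I_2=\frac{3\sqrt3}{\Gamma}\int_{-\pi/6}^{\pi/6}\cosh(s\alpha)\sin^2\alpha\,d\alpha\approx0.201 .
\end{equation}
Hence $N_2=\pi^2I_2>0$. The cancellation found in Ref.~\cite{castin} survives for
exactly one more odd order.

For an $AAB$ trimer with three resonant pairs, $N_0$ and $N_1$ of either species
therefore vanish only at ${\cal A}=1$. This proves the numerical observation of
Ref.~\cite{rosa} and excludes the zeros at $0.2$ and $1.57$ of
Ref.~\cite{yamashita}. Three of the four averages computed in
Ref.~\cite{yamashita} agree with ours. The fourth, $\langle n_3\rangle$, was
evaluated with a common node for the two spectator functions, whereas by
Eq.~\eqref{fexp} their phases differ by $s\ln(\kappa_A/\kappa_B)$. In the
normalization of that paper, Eq.~\eqref{X1j} gives
\begin{equation}
\langle n_3\rangle=\frac{4\pi^2c_{AA}c_{AB}}{k^5}\,\frac{2{\cal A}}{{\cal A}+1}
\sqrt{\frac{\cal A}{{\cal A}+2}}\;\frac{\cosh s\phi_A}{\Gamma},
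\end{equation}
which coincides with their expression at ${\cal A}=1$.

\section{Examples}\label{examples}
All numbers in this section are direct evaluations of the closed formulas. For
$AAB$ systems we put $\kappa_0^2=m_AE_3$, so that
$\kappa_A^2=2\kappa_0^2({\cal A}+1)/({\cal A}+2)$ and
$\kappa_B^2=4\kappa_0^2{\cal A}/({\cal A}+2)$.

For three identical bosons the even powers sum to $C/(k^2+\kappa_0^2/3)^2$.
Equations~\eqref{norm} and \eqref{even} give $3(2\pi)^3C=53.097\,\kappa_0$, which
is the exact value of Ref.~\cite{castin}. The expansion converges for
$k>4\kappa_0/\sqrt3$.

For the two mixtures considered in Ref.~\cite{yamashita}, the thresholds
$k_c/\kappa_0$ are:
\begin{center}
\begin{tabular}{lccc}
\hline\hline
& \quad Li\quad & \quad $A$ ($AA$ resonant)\quad & \quad $A$ ($AA$ non-interacting)\\
\hline
$^{133}$Cs-$^{133}$Cs-$^6$Li & 2.02 & 1.31 & 1.01\\
$^{87}$Rb-$^{87}$Rb-$^6$Li & 2.03 & 1.38 & 1.02\\
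\hline\hline
\end{tabular}
\end{center}
That work found the $k^{-4}$ term to dominate only above $20$ to $100$ times
$\kappa_0$. The full series is exact from about $2\kappa_0$ upwards. The threshold
for Lithium is set by its heavy partners. It equals $6.8\,\kappa_B$ with Caesium
and $5.6\,\kappa_B$ with Rubidium.

If the heavy atoms do not interact with each other, their distribution is
elementary at every momentum. Taking particle 3 to be $B$, it is given by
$X=X_{11}+2X_{12}+X_{22}$ with $c_1=c_2=1$, $\gamma_3=1/(1+{\cal A})$ and
$\lambda_3=1$.

For Lithium in Cs-Cs-Li with three resonant pairs, $s=2.00588$ \cite{yamashita}
and the coefficient of $k^{-4}$ is $0.0287\,\kappa_0$. This lies between two
published numerical values. One is $0.0274\,\kappa_0$, obtained for a low-lying
state with a finite subtraction scale \cite{yamashita}. The other is
$0.0301\,\kappa_0$ \cite{rosa}, and we have not traced the origin of that
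difference.

\section{Conclusions and Outlook}\label{conc}
The momentum tail of a unitary Efimov trimer is a convergent series, with the
sharp threshold \eqref{kc}. Its even powers are fixed by the two-body contacts,
the masses and the binding energy. Its non-oscillatory odd powers sum to
Eq.~\eqref{N} and are present for every choice of masses, including three
identical bosons. Beyond the log-periodic phase, no logarithm appears at any order.

The oscillatory part of $X_{23}$ has been obtained term by term, and we have not
summed it in terms of standard special functions. The results also assume zero
range, zero angular momentum and infinite scattering length in each interacting
pair. For real atoms they apply only at momenta well below the inverse range.
Finite scattering lengths and rotating trimers with two identical fermions are
natural next cases.

\appendix
\section{Derivation of the individual terms}\label{app}

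\subsection{Contour formulas}
Suppose that $F(u+i\pi)=-F(u)$ and that $F$ has expansions in integer powers of
$e^{u}$ at $u\to\pm\infty$. A rectangle of height $\pi$ gives
\begin{equation}\label{rect}
\fp_{-\infty}^\infty e^{i\nu u}F(u)\,du=\frac1{1+e^{-\pi\nu}}\oint e^{i\nu u}F(u)\,du ,
\end{equation}
where the contour encloses the singularities in $0<\mathrm{Im}\,u<\pi$. The finite
part, f.p., discards the boundary terms $e^{(m+i\nu)u}$ with integer $m$. It is the
ordinary integral when $F$ decays.

We drop the particle index and put $g(u)=1/(\cosh^2u-\gamma^2)$. If $F=gE$ with
$E$ antiperiodic, the poles of $g$ at $i\theta$ and $i(\pi-\theta)$ contribute
\begin{equation}\label{grule}
\frac{\pi\left[e^{\nu\phi}E(i\theta)+e^{-\nu\phi}E(-i\theta)\right]}
{\sin2\theta\,\cosh(\pi\nu/2)} .
\end{equation}
Next, $L(u)=\int_\theta^{\pi-\theta}\sin\psi\,d\psi/(\cosh u-\cos\psi)$ is
antiperiodic. For an $i\pi$-periodic Laurent polynomial $E$ in $e^u$, this gives
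\begin{equation}\label{Lrule}
\fp_{-\infty}^\infty e^{isu}L(u)E(u)\,du
=\frac\pi\Gamma\int_{-\phi}^\phi e^{s\alpha}E\!\left(\tfrac{i\pi}2-i\alpha\right)d\alpha .
\end{equation}

\subsection{$X_{11}$, $X_{1j}$ and $X_{jj}$ terms}\label{elem}
Equation~\eqref{X11} follows from $\int d^3p/D^2=\pi^2/Q$. For the other terms we
follow the method of Ref.~\cite{castin}. Let $\theta=\theta_l$, and let $F$ be an
even function. The angular integral, Eq.~\eqref{fact} and the identity
$\cosh^2(\beta+b)-\cosh^2(\beta-b)=\sinh2\beta\sinh2b$ give
\begin{equation}
\int d^3p\,\frac{F(q_j)}{D^2}=\frac{\pi\sigma}{qQ}\int_{-\infty}^\infty db\,
\sinh b\,F(\sinh b)\,g(b-\beta).
\end{equation}

For $F=f$ we need the imaginary part of $\int e^{isb}g(b-\beta)\,db/\cosh b$. The
pole at $b=i\pi/2$ gives a real contribution and drops out. The poles of $g$ give
Eq.~\eqref{X1j}, by Eq.~\eqref{grule} and
$1/\cosh(\beta\pm i\theta)=(\gamma Q\mp i\sigma q)/(q^2+\gamma^2)$.

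For $F=f^2$ the integral over $b$ is $\frac12[U(0)-U(2s)]$, where $U(\nu)$ is the
real part of the principal value of $\int e^{i\nu b}S(b)g(b-\beta)\,db$. The half
residues at $b=0$ and $b=i\pi$ contribute only to the imaginary part. The double
pole at $i\pi/2$ and the poles of $g$ give
\begin{equation}
U(\nu)=\frac{\pi}{\cosh(\pi\nu/2)}\left\{\frac{2qQ}{(q^2+\gamma^2)^2}
+\frac{\mathrm{Re}\left(e^{i\nu\beta}\left[e^{\nu\phi}S(\beta+i\theta)
+e^{-\nu\phi}S(\beta-i\theta)\right]\right)}{\sin2\theta}\right\}.
\end{equation}
Equation~\eqref{Xjj} follows by partial fractions from
\begin{equation}
\mathrm{Re}\,S(\beta+i\theta)=
\frac{q\gamma\left[(4\gamma^2-3)q^2+3\gamma^2-2\right]}{(q^2+\sigma^2)(q^2+\gamma^2)^2}.
\end{equation}

For the norm we use the residue integrals
\begin{equation}
\int_0^\infty\frac{\cos2s\beta\;d\beta}{q^2+\gamma^2}
=\frac{\pi\sinh2s\theta}{\sin2\theta\sinh\pi s},\qquad
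\int_0^\infty\frac{\tanh\beta\sin2s\beta\;d\beta}{q^2+\gamma^2}
=\frac{\pi\sinh^2s\theta}{\sigma^2\sinh\pi s}.
\end{equation}
They give $\int d^3q\,X_{11}=2\pi^3(1-\pi s/\sinh\pi s)$ and
$\int d^3q\,X_{1j}=2\pi^3s\lambda_l[\frac\pi2\coth\frac{\pi s}2-\phi_l\coth s\phi_l]$.
The other terms follow by relabelling. Adding them and using
$\sum_ic_i^2=2(c_2c_3\lambda_1+\text{cyclic})$ gives Eq.~\eqref{norm}.

\subsection{$X_{23}$ term at all momenta}
In bipolar coordinates $d^3p=2\pi q_2q_3\,dq_2dq_3/(\sigma_1\sigma_2\sigma_3q)$, so
\begin{equation}\label{bip}
X_{23}=\frac{2\pi}{\sigma_1\sigma_2\sigma_3q}\iint
\frac{\sin s\beta_2\,\sin s\beta_3}{D^2}\,d\beta_2d\beta_3 ,\qquad
|\sigma_2q_2-\sigma_3q_3|\le\sigma_1q\le\sigma_2q_2+\sigma_3q_3 .
\end{equation}
The integrand is odd in each $\beta_j$. The integral is therefore half of the one
over the strip $|\sigma_2\sinh\beta_2-\sigma_3\sinh\beta_3|\le\sigma_1q$ in the
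whole plane. Write the product of sines as a difference of cosines, and reflect
$\beta_3$ in the second cosine. Introduce
\begin{gather}
u=\beta_2-\beta_3,\qquad v=\beta_2+\beta_3,\qquad\Lambda=w_1\cosh2\beta,\nonumber\\
\Omega_\pm=w_2e^{\pm u}+w_3e^{\mp u},\qquad R^2=\Lambda^2-\Omega_+\Omega_- ,\qquad
A_\pm=\sigma_2e^{\pm u/2}-\epsilon\,\sigma_3e^{\mp u/2}.
\end{gather}
With $x=e^v$ we have $2D=\Lambda+(\Omega_+x+\Omega_-/x)/2$. The strip
($\epsilon=1$) and its mirror image ($\epsilon=-1$) are the regions
$A_+^2x^2-2(A_+A_-+2\sigma_1^2q^2)x+A_-^2\le0$. We use
$D^{-2}=-4\partial_\Lambda(2D)^{-1}$, with $q$ held fixed, and integrate
$dx/(\Omega_+x^2+2\Lambda x+\Omega_-)$ between the two roots. The result is
\begin{gather}
X_{23}=-\frac{2\pi}{\sigma_1\sigma_2\sigma_3q}\int_{-\infty}^\infty du\,\cos(su)\,
\partial_\Lambda\left(V_1-V_{-1}\right),\label{quad}\\
V_\epsilon=\frac1R\,\mathrm{artanh}\,\frac{4\sigma_1qR\sqrt{\sigma_1^2q^2+A_+A_-}}
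{\Omega_+A_-^2+\Omega_-A_+^2+2\Lambda(A_+A_-+2\sigma_1^2q^2)} .\nonumber
\end{gather}
Here $V_\epsilon=0$ where $\sigma_1^2q^2+A_+A_-<0$. For $R^2<0$ the formula is read
as a principal arctangent.

\subsection{Convergence of the expansion of $X_{23}$}\label{conv}
Put $\eta=1/q$, $\zeta=\eta^2$ and $r_j=q_j/q$, and rescale $\vec p$ by $q$. Then
\begin{equation}\label{scaled}
q^5X_{23}=\int d^3p\,\frac{\tilde f(r_2)\tilde f(r_3)}{{\cal D}^2},\qquad
{\cal D}=\zeta+1+p^2,\qquad\tilde f(r)=\frac{\sin sb}{r\sqrt{r^2+\zeta}},
\end{equation}
where $r=\eta\sinh b$. We have $\tilde f=(\eta^{-is}F_+-\eta^{is}F_-)/2i$, with
\begin{equation}
F_\pm(r)=\frac{\big(r+\sqrt{r^2+\zeta}\,\big)^{\pm is}}{r\sqrt{r^2+\zeta}}
\end{equation}
analytic in $\zeta$ for $|\zeta|<|r|^2$. Fix
$\rho<\rho_c\equiv\sigma_1/(\sigma_2+\sigma_3)<1$. The balls $r_2\le\rho$ and
$r_3\le\rho$ are disjoint, because $\sigma_2r_2+\sigma_3r_3\ge\sigma_1$. Outside
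them the integrand is $O(p^{-8})$ and may be expanded term by term for
$|\eta|<\rho$.

Inside the balls, expansion by regions \cite{beneke} would suggest extra terms from
small $r_j$. We show that there are none. By symmetry it suffices to treat
$r\equiv r_2\le\rho$. For either sign in $F_\pm(r_3)$ we need
\begin{equation}
I(\eta)=\int_0^\rho dr\,r^2\tilde f(r)\,G(r),\qquad
G(r)=\int_{-1}^1dz\,\frac{F_\pm(r_3)}{{\cal D}^2},
\end{equation}
where
\begin{equation}
\sigma_3^2r_3^2=\sigma_1^2+\sigma_2^2r^2+2\sigma_1\sigma_2rz,\qquad
\sigma_3^2{\cal D}=1+\sigma_3^2\zeta+r^2+2\gamma_3rz .
\end{equation}

{\it Step 1.} For complex $|\eta|<\rho$, the even function $G$ is jointly analytic
in $r$ and $\zeta$ near the cross $\Sigma=[-\rho,\rho]\cup i\eta[-1,1]$.

To see this, write $z=\cos\chi$. Then
$\sigma_3^2r_3^2=(\sigma_1+\sigma_2re^{i\chi})(\sigma_1+\sigma_2re^{-i\chi})$. On
the whole disc $|r|\le\rho$, the function $\ln r_3$ is thus analytic and
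$|r_3|\ge(\sigma_1-\sigma_2\rho)/\sigma_3>\rho$. So $F_\pm(r_3)$ is analytic there.
For real $r$ we have ${\cal D}-\zeta\ge1$, and hence ${\cal D}\ne0$. For $r=\tau x$
with $x=i\eta$ and $-1\le\tau\le1$,
\begin{equation}
\sigma_3^2{\cal D}=1+2\gamma_3z\tau\,x+(\tau^2-\sigma_3^2)\,x^2 .
\end{equation}
A real polynomial $1+ax+a'x^2$ has no zero in $|x|<1$ if $|a'|\le1$ and
$|a|\le1+a'$. The first condition is clear. The second follows from
$2\gamma_3|\tau|\le\gamma_3^2+\tau^2$.

{\it Step 2.} Take a simply connected neighbourhood of $\Sigma$, symmetric under
$r\to-r$, on which $G$ is analytic. It contains the segment that joins the branch
points $\pm i\eta$. Its preimage in the variable $e^b$ is therefore a ring around
the unit circle, and its preimage in $b$ is simply connected. On the latter define
\begin{equation}
\omega_\pm(b)=e^{\pm isb}\,\eta\sinh b\;G(\eta\sinh b),\qquad
\Phi_\pm(b)=-\frac1{1+e^{\mp\pi s}}\int_b^{b+i\pi}\omega_\pm(b')\,db' .
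\end{equation}
From $\omega_\pm(b+i\pi)=-e^{\mp\pi s}\omega_\pm(b)$ and
$\omega_+(-b)=-\omega_-(b)$ we get $\Phi_\pm'=\omega_\pm$ and
$\Phi_-(b)=\Phi_+(-b)$. The contributions of the end point $b=0$ thus cancel, and
for real $\eta>0$
\begin{equation}
I(\eta)=\frac{\Phi_+(b_\rho)-\Phi_-(b_\rho)}{2i},\qquad
b_\rho=\ln\frac{\rho+\sqrt{\rho^2+\zeta}}{\eta}.
\end{equation}
Under a small change of $\eta$ the path can be kept fixed, except near its ends.
Hence $\Phi_\pm(b_\rho)$ continues analytically along every path in
$0<|\eta|<\rho$.

{\it Step 3.} At $\zeta=0$ the zeros of ${\cal D}$ lie on $|r|=1$. For small $\eta$,
$G$ is therefore analytic on the disc $|r|\le\rho$, and the path can be taken as
the half circle from $r=\rho$ to $r=-\rho$. There
$\omega_\pm db=\eta^{\mp is}r^2F_\pm(r)G(r)\,dr$, and $r^2F_\pm G$ is a convergent sum
of terms $\zeta^nr^{2m\pm is}$ with integer $m$. Each term contributes
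$\zeta^n\rho^{2m+1\pm is}/(2m+1\pm is)$ to $\eta^{\pm is}\Phi_\pm(b_\rho)$. This is
its integral over $[0,\rho]$, continued analytically in the exponent.

Thus $\eta^{\pm is}\Phi_\pm(b_\rho)$ is a power series in $\zeta$ near the origin.
By Step 2 it is analytic in the whole disc $|\eta|<\rho$, so the series converges
there.

Now add the three regions and let $\rho\to\rho_c$. For $q>q_c$, the term $X_{23}$
is obtained by inserting Eq.~\eqref{fexp} and
$D^{-2}=\sum_n(-1)^n(n+1)P^{-4-2n}$, and integrating each term as in
Eq.~\eqref{J}. No even power of $1/q$ arises. The products $f_+f_+$ and $f_-f_-$
give the sum in Eq.~\eqref{O}. The mixed products give the non-oscillatory part,
which we call $N^{(23)}=\sum_nN^{(23)}_nq^{-5-2n}$.

\subsection{Sharpness of the threshold}\label{sharp}
The integral \eqref{scaled} is analytic for $\mathrm{Re}\,\eta>0$. The series for
$Z$ and, by Appendix~\ref{nonosc}, for $N^{(23)}$ converge for $|\eta|<1$. If the
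series for $O$ converged at some $q<q_c$, then $X_{23}$ would be analytic at
$\eta=i\rho_c$. We show that its derivative is unbounded at this point.

In bipolar coordinates the integrand is $\hat f(r_2)\hat f(r_3)/{\cal D}^2$, with
$\hat f=r\tilde f$. The region is that of Eq.~\eqref{bip} with $q=1$. Since $\hat f$
is homogeneous of degree $-1$ in $(r,\eta)$, we have
$\eta\,\partial_\eta\hat f=-\partial_r(r\hat f)$. We apply $\eta\,\partial_\eta$ and
integrate by parts. This leaves an area integral in which only ${\cal D}^{-2}$ is
differentiated, plus integrals of $\hat f(r_2)\hat f(r_3)/{\cal D}^2$ along the
three edges, each with a nonzero constant factor.

Let $\eta=i\rho_c+\varepsilon$ with $\varepsilon\downarrow0$. Then ${\cal D}$ stays
away from zero and $|\hat f|\le\mathrm{const}\,|r^2+\eta^2|^{-1/2}$. The area
integral is therefore bounded. So are the integrals along the two infinite edges,
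on which $r_2$ and $r_3$ cannot both be close to $\rho_c$.

On the third edge we have $\sigma_2(r_2-\rho_c)=-\sigma_3(r_3-\rho_c)\equiv x$. As
$r\to\rho_c$ and $\varepsilon\to0$, $\sin sb$ tends to $-i\sinh(\pi s/2)\neq0$. Near
$x=0$ the integrand is thus a nonzero constant times
\begin{equation}
\left(x/\sigma_2+i\varepsilon\right)^{-1/2}\left(-x/\sigma_3+i\varepsilon\right)^{-1/2}
\left[1+O\big(|x|^{1/2}+\varepsilon^{1/2}\big)\right].
\end{equation}
For $|x|\gg\varepsilon$ this behaves as $-i\sqrt{\sigma_2\sigma_3}/|x|$ on both
sides of $x=0$. The integral diverges as $\ln(1/\varepsilon)$, which proves the
claim.

\subsection{Non-oscillatory part of $X_{23}$}\label{nonosc}
Multiplied by $q_1^{2(a_1+a_2+a_3-3)}$, the integrand of Eq.~\eqref{J} has degree
$-6$ in the six-dimensional momentum space. Its angular integral can be taken at
$q_3=1$ instead of $q_1=1$. Using $d^3q_1d^3p=d^3q_2d^3q_3/\sigma_1^3$, we get
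\begin{equation}\label{Jy}
J=\frac{2\pi}{\sigma_1^3}\,\fp_0^\infty dy\,y^{2-2a_2}\int_{-1}^1dz\;
\frac{q_1^{2(a_1+a_2+a_3-3)}}{P^{2a_1}} .
\end{equation}
Here $y=q_2$, and $z$ is now the cosine of the angle between $\vec q_2$ and
$\vec q_3$. Thus $\sigma_1^2q_1^2=\sigma_2^2y^2+\sigma_3^2+2\sigma_2\sigma_3yz$ and
$\sigma_1^2P^2=1+y^2+2\gamma_1yz$. The finite part at $y=0$ and $y=\infty$
implements the analytic continuation.

Let $F(q_2,q_3)$ be a formal series of homogeneous terms of decreasing integer
degree, and let $F_{-2}$ be its term of degree $-2$. Define
$\Res F=\fp_0^\infty F_{-2}(y,1)\,dy$. Appendix~\ref{conv} and Eq.~\eqref{Jy} then
give
\begin{equation}\label{res}
N^{(23)}_n=\frac\pi{\sigma_1^3}\,\mathrm{Re}\,\Res\left[q_2^2q_3^2\,f_+(q_2)f_-(q_3)
\int_{-1}^1dz\,\frac{q_1^{2n+2}}{D^2}\right].
\end{equation}

{\it Change of variables.} We use the invariance familiar from the noncommutative
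residue \cite{residue}, which can be checked directly here. All exponents of $y$ at
$0$ and $\infty$ have imaginary part $s$, so the finite part of a total
$y$-derivative is zero. Hence $\Res\,\partial_2F=0$. For a term of degree $-1$,
Euler's identity gives $\partial_3F=-\partial_y(yF)$ at $q_3=1$, so
$\Res\,\partial_3F=0$ as well.

Now substitute $q_j=t_j-\tau/4t_j$, and let $F_\tau$ be the transformed series,
including the Jacobian. Then
$\partial_\tau F_\tau=\sum_j\partial_{t_j}(F_\tau\,\partial_\tau q_j/\partial_{t_j}q_j)$
is a divergence, so $\Res F_\tau$ does not depend on $\tau$. At $\tau=1$ we have
$t_j=e^{\beta_j}/2$. Consequently, if
$F\,dq_2dq_3=\hat F\,d\beta_2d\beta_3$, then $\Res F=\fp du\,\CT\hat F$. The symbol
$\CT$ denotes the constant term of the expansion in powers of $e^{-v}$ at fixed $u$.

{\it Angular integral.} We have $q_2q_3\,dz=\sigma_1^2dD/2\gamma_1$. By
Eq.~\eqref{fact}, the limits are
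$\sigma_1^2D_\pm=(\cosh v\mp\gamma_1)(\cosh u\pm\gamma_1)$. Also $w_1q_1^2=D-W$,
where
\begin{equation}
W=1+w_2q_2^2+w_3q_3^2=\tfrac12w_1+\tfrac14\left(\Omega_+e^v+\Omega_-e^{-v}\right).
\end{equation}
With $T(x)=x^{n+1}$, Eq.~\eqref{res} becomes
\begin{equation}
w_1^{n+1}N^{(23)}_n=\frac\pi{2\sigma_1\gamma_1}\,\mathrm{Re}\,\fp du\,e^{isu}\,
\CT\int_{D_-}^{D_+}\frac{T(D-W)}{D^2}\,dD .
\end{equation}
Take $L$ and $g$ at $\theta=\theta_1$. Up to a polynomial in $D_\pm$ and $W$, the
inner integral equals
\begin{equation}
T'(-W)\,[L(u)-L(v)]+2\sigma_1^2\gamma_1\,T(-W)\,(\cosh v-\cosh u)\,g(u)g(v).
\end{equation}
The constant terms of the polynomial and of the part with $L(v)$ are Laurent
polynomials in $e^u$. Their finite-part integrals vanish. The shift
$(u,v)\to(u+i\pi,v+i\pi)$ leaves $W$ unchanged, so the two remaining terms have the
periodicities required in Eqs.~\eqref{Lrule} and \eqref{grule}.

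{\it Summation over $n$.} Choose $T(x)=1/(w_1q^2-x)$, expanded in powers of
$1/q^2$. Its constant term contributes nothing, since the bracket in
Eq.~\eqref{res} has degree at most $-4$ for $n=-1$. The left-hand side becomes
$qN^{(23)}/w_1$, and we obtain
\begin{equation}\label{gen}
N^{(23)}=\frac{\pi^2w_1}{2\sigma_1\gamma_1\Gamma q}\left\{
\int_{-\phi_1}^{\phi_1}d\alpha\,\cosh(s\alpha)\,\CT\,T'(-W)\Big|_{u=i\pi/2-i\alpha}
+\sigma_1\cosh s\phi_1\sum_\pm\CT\,\frac{T(-W)}{\cosh v+\gamma_1}\Big|_{u=\pm i\theta_1}\right\}.
\end{equation}
For large $q$, the function $T(-W)=2/[\Lambda+(\Omega_+e^v+\Omega_-e^{-v})/2]$ has a
convergent Laurent series in $e^v$, with constant term $2/R$. Hence
$\CT\,T'(-W)=4\Lambda/R^3$. At $u=i\pi/2-i\alpha$,
\begin{equation}
R^2=4w_1^2\left[q^2Q^2+\xi\,(1-\sin^2\alpha/\gamma_1^2)\right].
\end{equation}
At $u=\pm i\theta_1$ we have $\Omega_+=\Omega_-^*=w_1e^{\pm i\delta}$, with
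$\delta=\theta_3-\theta_2$. The two factors in the last term of Eq.~\eqref{gen} are
then
\begin{equation}
T(-W)=\frac{2}{w_1\sinh2\beta}\sum_{m\in\mathbb Z}(-1)^me^{-2|m|\beta}e^{m(v\pm i\delta)},
\qquad
\frac1{\cosh v+\gamma_1}=\frac2{\sigma_1}\sum_{m\ge1}(-1)^{m-1}e^{-mv}\sin m\theta_1 .
\end{equation}
The constant term of their product is a geometric series. Using
$\theta_1+\delta=\pi-2\theta_2$ and $\theta_1-\delta=\pi-2\theta_3$, the sum over the
two signs is $-(w_1\sigma_1\sinh2\beta)^{-1}\sum_l\sin2\theta_l/(q^2+\gamma_l^2)$.
Therefore
\begin{equation}
N^{(23)}=\frac{\pi^2}{4\sigma_1\gamma_1\Gamma q}\left\{\frac{1+2q^2}{w_1}
\int_{-\phi_1}^{\phi_1}\frac{\cosh(s\alpha)\,d\alpha}
{\left[q^2Q^2+\xi\,(1-\sin^2\alpha/\gamma_1^2)\right]^{3/2}}
-\frac{\cosh s\phi_1}{qQ}\sum_l\frac{\sin2\theta_l}{q^2+\gamma_l^2}\right\}.
\end{equation}
Multiplying by $2c_2c_3$ gives the terms proportional to $c_2c_3$ in
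Eq.~\eqref{N}. For $m_2=m_3$, the leading order reproduces the average
$\langle n_4\rangle$ of Ref.~\cite{yamashita}.

\begin{thebibliography}{99}
\bibitem{tan} S. Tan, Ann. Phys. (N.Y.) {\bf 323}, 2952 (2008); {\bf 323}, 2971 (2008).
\bibitem{efimov} V. Efimov, Phys. Lett. B {\bf 33}, 563 (1970); Nucl. Phys. A {\bf 210}, 157 (1973).
\bibitem{lics} R. Pires {\it et al.}, Phys. Rev. Lett. {\bf 112}, 250404 (2014);
S.-K. Tung {\it et al.}, Phys. Rev. Lett. {\bf 113}, 240402 (2014).
\bibitem{castin} Y. Castin and F. Werner, Phys. Rev. A {\bf 83}, 063614 (2011).
\bibitem{bkp} E. Braaten, D. Kang, and L. Platter, Phys. Rev. Lett. {\bf 106}, 153005 (2011).
\bibitem{yamashita} M. T. Yamashita, F. F. Bellotti, T. Frederico, D. V. Fedorov,
A. S. Jensen, and N. T. Zinner, Phys. Rev. A {\bf 87}, 062702 (2013), arXiv:1303.5883.
\bibitem{rosa} D. S. Rosa, T. Frederico, G. Krein, and M. T. Yamashita, arXiv:2305.18064.
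\bibitem{critical} R. M. Francisco, D. S. Rosa, T. Frederico, M. T. Yamashita, and G. Krein,
arXiv:2503.01511; D. S. Rosa, R. M. Francisco, T. Frederico, G. Krein, and M. T. Yamashita,
arXiv:2607.13769.
\bibitem{minlos} R. A. Minlos and L. D. Faddeev, Sov. Phys. JETP {\bf 14}, 1315 (1962);
A. O. Gogolin, C. Mora, and R. Egger, Phys. Rev. Lett. {\bf 100}, 140404 (2008).
\bibitem{beneke} M. Beneke and V. A. Smirnov, Nucl. Phys. B {\bf 522}, 321 (1998).
\bibitem{residue} V. Guillemin, Adv. Math. {\bf 55}, 131 (1985); M. Wodzicki, in
{\it K-Theory, Arithmetic and Geometry}, Lecture Notes in Mathematics 1289 (Springer, 1987).
\end{thebibliography}

\end{document}
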